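\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\LL{\mathbb{L}}
\def\RR{\mathbb{R}}
\def\Ac{\mathcal{A}}
\def\Cc{\mathcal{C}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Ic{\mathcal{I}}
\def\Jc{\mathcal{J}}
\def\Mc{\mathcal{M}}
\def\Pc{\mathcal{P}}
\def\Qc{\mathcal{Q}}
\def\kk{\mathbf{k}}
\def\bM{\mathbf{M}}
\def\bN{\mathbf{N}}
\def\bQ{\mathbf{Q}}
\def\on{\operatorname}
\def\cod{\on{codim}}
\def\Hom{\on{Hom}}
\def\Id{\on{Id}}
\def\im{\on{Im}}
\def\Ker{\on{Ker}}
\def\OR{\on{or}}
\def\Perv{\on{Perv}}
\def\lra{\longrightarrow}
\def\ol{\overline}
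\def\pf{\noindent{\sl Proof:} }

\title{Perverse sheaves over real hyperplane arrangements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kapranov and Schechtman identified perverse sheaves on a complexified real
hyperplane arrangement with double representations of its poset of faces that are
monotone, transitive and invertible. We give a short proof of their theorem, starting
from Verdier duality and the existence of the perverse t-structure. The main
observation is that a perverse sheaf can be read off from the images of the
transition maps of its double representation. Transitivity and invertibility then
become a single condition on the ranks of these maps.
\end{abstract}

\tableofcontents

\addtocounter{section}{-1}

\section{Introduction}

\noindent{\bf (0.1)} Perverse sheaves are defined inside a derived category, and only
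for special stratifications do we know how to replace this definition by an explicit
list of vector spaces, maps and relations. Normal crossings were treated by Galligo,
Granger and Maisonobe \cite{GGM}. A much larger class, that of all complexified real
hyperplane arrangements, is covered by a theorem of Kapranov and Schechtman
\cite[Th.~8.1]{KS1}. The aim of this paper is to prove that theorem by a short
argument which uses no result of \cite{KS1} or of its sequels.

\vskip .3cm

\noindent{\bf (0.2)} Let $\kk$ be a field and $\Hc$ a finite set of linear
hyperplanes in $\RR^n$. As in \cite{KS1}, their intersection is assumed to be
$\{0\}$. Let $\Cc$ be the poset of faces of $\Hc$, with least element $0$. Write
$\Perv(\CC^n,\Hc)$ for the category of perverse sheaves of $\kk$-vector spaces on
$\CC^n$ that are smooth along the strata of the complexified arrangement.

A {\em double representation} $Q$ of $\Cc$ consists of finite-dimensional vector
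spaces $E_A$, $A\in\Cc$, and of maps
\[
\gamma_{AB}: E_A\lra E_B,\qquad \delta_{BA}: E_B\lra E_A,\qquad A\leq B,
\]
which make $A\mapsto E_A$ a covariant and a contravariant functor, respectively.
Morphisms are families of linear maps commuting with $\gamma$ and $\delta$. The
{\em transition maps} of $Q$ are
\[
\phi_{AB}=\gamma_{0B}\,\delta_{A0}: E_A\lra E_B,\qquad A,B\in\Cc .
\]
Let $\Ac$ be the category of double representations with the following properties.

\begin{itemize}
\item[(Mon)] $\gamma_{AB}\,\delta_{BA}=\Id$ for all $A\leq B$.

\item[(Tran)] $\phi_{AC}=\phi_{BC}\,\phi_{AB}$ whenever $(A,B,C)$ is {\em collinear},
that is, whenever some segment from a point of $A$ to a point of $C$ meets $B$.

\item[(Inv)] $\phi_{AB}$ is invertible whenever $A$ and $B$ have the same linear span
and lie on the two sides of a common face of dimension $\dim A-1$.
\end{itemize}

The theorem says that $\Perv(\CC^n,\Hc)$ is equivalent to $\Ac$. The equivalence is
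a specific functor $\Qc$, for which $E_A$ is the stalk on $A$ of the local cohomology
sheaf $\underline H^n_{\RR^n}(\Fc)$. We prove it in this form, as
Theorem~\ref{thm:main}.

\vskip .3cm

\noindent{\bf (0.3)} The proof passes through the {\em matrix diagrams} of
\cite{KS2}. These are representations of the poset $\Cc^{\on{op}}\times\Cc$ in which
certain arrows are invertible. There are three steps.

\vskip .2cm

\noindent{\bf (a)} We take cohomology with compact supports in the imaginary
directions only. This identifies the complexes that are smooth along the cells
$B+iA$ with the complexes of representations of $\Cc^{\on{op}}\times\Cc$. The proof
is a comparison of $\Hom$-spaces of dimension $0$ or $1$. No inverse functor has to be
constructed.

\vskip .2cm

\noindent{\bf (b)} One lemma about sheaves on $\RR^n$, Lemma~\ref{lem:tests},
translates both smoothness along the complex strata and the support condition for
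perversity. The cosupport condition needs no work, because either half of a
t-structure determines the other. So perverse sheaves are matrix diagrams.

\vskip .2cm

\noindent{\bf (c)} The matrix diagram of a double representation is given by the
formula
\[
M_{A,B}=\im(\phi_{AB}).
\]
Its arrows are inclusions and restrictions of the maps $\gamma$, so they commute for
trivial reasons. Each of them is injective or surjective, so its invertibility is a
question of dimension. We find that, given (Mon), the relations (Tran) and (Inv) say
exactly that {\em the rank of $\phi_{AB}$ depends only on the smallest flat containing
$A$ and $B$.}

\vskip .3cm

\noindent{\bf (0.4)} The original proof \cite{KS1} works with a Cousin resolution,
whose terms have stalks $E_{A\circ B}$, where $\circ$ is the Tits product. It uses
micro-support estimates, the compatibility of the $E_A$ with Verdier duality,
hyperbolic restriction and the Bj\"orner--Ziegler stratification. To go back from a
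double representation to a sheaf, it checks by geometric arguments that the Cousin
differential is well defined, and by a filtration argument that the resulting complex
is smooth. None of this is needed below.

Matrix diagrams and their equivalence with perverse sheaves are due to Kapranov and
Schechtman \cite{KS2}, whose proof takes the structure of the Cousin resolution from
\cite{KS1}. We borrow from \cite{KS2} the idea of testing smoothness in the real and
the imaginary directions separately. The work closest to (a) and (b) is that of
Dyckerhoff, Heine, Schneider and Tolmachov \cite[\S 5.2]{DHST}. They obtain the
classification on arrangements from the t-exactness of a partial, or ``foliated'',
Verdier duality, which they construct in much greater generality by lax descent for
stable $\infty$-categories. The functor in (a) is a duality of this kind. Thus we claim
no novelty for the statements of \S\ref{sec:perv}, only for their short proofs within
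ordinary derived categories. The formula and the rank criterion in (c) appear to be
new.

Several smaller ingredients are also known. Duality between cellular sheaves and
cosheaves is studied in \cite{Cu}. Proving a derived equivalence on generators is the
method of Beilinson \cite{Be}. The description of the $E_A$ by compactly supported
cohomology occurs in \cite[\S 1C]{FKS} and goes back to \cite{BFS}.
Lemma~\ref{lem:tests}(c) is a real counterpart of the dimension estimates of
\cite[\S 4B]{KS1}, and an induction along a segment, as in
Proposition~\ref{prop:rank}, is used in \cite[\S 7B]{KS1}.

\section{Generalities}\label{sec:gen}

In this section $V$ is a real vector space of dimension $n$, and $\Hc$ is any finite
set of linear hyperplanes in $V$. We do not yet require their intersection to be zero.

\vskip .3cm

\noindent{\bf A. Faces, flats and segments.} Fix a linear equation $f_H$ of each
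$H\in\Hc$. A {\em face} is a maximal subset of $V$ on which every $f_H$ has constant
sign $+$, $-$ or $0$. We write $A\leq B$ if $A\subset\ol B$ or, equivalently, if $A$
meets $\ol B$. The {\em star}
\[
U_A=\bigcup_{B\geq A}B
\]
is defined by the strict inequalities among those which define $A$. So it is open and
convex, and $U_A\cap\ol A=A$.

A {\em flat} is an intersection of hyperplanes of $\Hc$, the space $V$ included. Let
$\Hc_A$ be the set of $H\in\Hc$ containing $A$. The span of $A$ and the smallest flat
containing $A$ and $B$ are
\[
\LL(A)=\bigcap_{H\in\Hc_A}H,\qquad \LL(A,B)=\bigcap_{H\in\Hc_A\cap\Hc_B}H .
\]
If $B\leq B'$, then the signs of $B$ and $B'$ differ exactly at the hyperplanes in
$\Hc_B\setminus\Hc_{B'}$. Hence, for $B\leq B'$,
\begin{equation}\label{eq:same}
\begin{aligned}
\LL(A,B)=\LL(A,B') &\iff \text{no $H\in\Hc_B\setminus\Hc_{B'}$ contains $A$}\\
&\iff \text{$B$ and $B'$ lie in one face of $\Hc_A$.}
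\end{aligned}
\end{equation}

A segment runs through a finite sequence of faces. Two consecutive ones are
comparable, since one meets the closure of the other. For $a\in A$ and $b\in B$, the
face containing $(1-\epsilon)a+\epsilon b$ for small $\epsilon>0$ is the {\em Tits
product} $A\circ B$. It has the sign of $B$ at $H\in\Hc_A$ and the sign of $A$ at all
other $H$. Therefore
\begin{equation}\label{eq:tits}
A\circ B\geq A,\qquad \LL(A\circ B)=\LL(A,B).
\end{equation}

\vskip .3cm

\noindent{\bf B. Cellular complexes.} Sheaves are sheaves of $\kk$-vector spaces, and
functors between categories of complexes are derived. For a locally closed set $Z$ we
denote by $j_Z$ its embedding and by $\kk_Z$ the constant sheaf on $Z$ extended by
zero. Besides the usual adjunctions and exact triangles, we use two standard facts
\cite[Ch.~II, III, VIII]{KaS}.

\begin{itemize}
\item[(F1)] If $Z$ is nonempty, locally closed and convex, then $R\Gamma(Z,\kk)=\kk$.
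If $Z$ is also open in a $d$-dimensional linear space, then
$R\Gamma_c(Z,\kk)=\OR(Z)[-d]$, where $\OR(Z)$ is the one-dimensional orientation space.

\item[(F2)] On $\RR$-constructible complexes, Verdier duality $\DD$ satisfies
$\DD^2\simeq\Id$ and exchanges $j_{Z!}$ with $j_{Z*}$ and $j_Z^*$ with $j_Z^!$. On an
oriented $d$-manifold, $\DD\kk\simeq\kk[d]$. For $U$ open,
$R\Gamma(U,\DD\Gc)=R\Gamma_c(U,\Gc)^*$, and restriction to a smaller open set is dual
to extension by zero.
\end{itemize}

A bounded complex is {\em smooth} along a set $Z$ if its cohomology sheaves are
locally constant of finite rank on $Z$. Let $D(V,\Hc)$ be the full subcategory of the
derived category of sheaves on $V$ formed by the complexes smooth along all faces. As a
triangulated category it is generated by the $\kk_A$. By induction on $\dim A$, it is
also generated by the $\kk_{\ol A}$. Applying (F1) to the intersections of $A$ with
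small balls, we get $\kk_{\ol A}=j_{A*}\kk$. Hence
\begin{equation}\label{eq:dual}
\DD\kk_A\simeq\kk_{\ol A}[\dim A],\qquad \DD\kk_{\ol A}\simeq\kk_A[\dim A].
\end{equation}
In particular, $\DD$ preserves $D(V,\Hc)$.

\begin{lem}\label{lem:stalk}
Let $\Gc\in D(V,\Hc)$.

(a) For $a\in A$ the map $R\Gamma(U_A,\Gc)\to\Gc_a$ is an isomorphism. Consequently
$(\DD\Gc)_a\simeq R\Gamma_c(U_A,\Gc)^*$.

(b) Let $S$ be a locally closed union of faces. Then $\Gc$ is smooth along $S$ if and
only if the restriction $R\Gamma(U_A,\Gc)\to R\Gamma(U_{A'},\Gc)$ is an isomorphism for
all $A\leq A'$ contained in $S$.
\end{lem}

\pf (a) We may take $\Gc=\kk_{\ol B}$. The convex set $U_A\cap\ol B$ is nonempty
exactly when $a\in\ol B$, so (F1) applies.

(b) On $U_A$ there is a canonical morphism from the constant sheaf with fiber
$H^m(U_A,\Gc)$ to $\underline H^m(\Gc)$. By (a), its stalk at a point of $A'\geq A$ is
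the restriction map in degree $m$. If these maps are invertible for $A'\subset S$, then
$\underline H^m(\Gc)$ is constant on $S\cap U_A$. Conversely, let $\Gc$ be smooth along
$S$ and let $a\in A\subset S$. The morphism is invertible at $a$, hence on a
neighborhood of $a$ in $S$. This neighborhood meets every $A'\geq A$ contained in $S$.
\qed

\vskip .3cm

\noindent{\bf C. Compactly supported cohomology of stars.} The next lemma recognizes
three properties of $\Gc$ from the complexes $R\Gamma_c(U_A,\Gc)$.

\begin{lem}\label{lem:tests}
Let $\Gc\in D(V,\Hc)$.

(a) Let $\Hc'\subset\Hc$. Then $\Gc\in D(V,\Hc')$ if and only if the map
$R\Gamma_c(U_{A'},\Gc)\to R\Gamma_c(U_A,\Gc)$ is an isomorphism for all $A\leq A'$
lying in one face of $\Hc'$.

(b) Let $W$ be an open union of faces. Then $\Gc|_W=0$ if and only if
$R\Gamma_c(U_A,\Gc)=0$ for all $A\subset W$.

(c) The stalks of $\Gc$ on each face $A$ lie in degrees $\leq\cod A$ if and only if
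each $R\Gamma_c(U_A,\Gc)$ lies in degrees $\leq n$.
\end{lem}

\pf The properties $\Gc\in D(V,\Hc')$ and $\Gc|_W=0$ hold for $\Gc$ if and only if
they hold for $\DD\Gc$. So (a) and (b) follow from Lemma~\ref{lem:stalk} applied to
$\DD\Gc$.

By (F1), the first condition in (c) says that each $R\Gamma_c(A,\Gc)$ lies in degrees
$\leq n$. Suppose that this holds for all faces $A'>A$. These faces make up the open
set $U_A\setminus A$, so $R\Gamma_c(U_A\setminus A,\Gc)$ lies in degrees $\leq n$.
Then $H^m_c(U_A,\Gc)\simeq H^m_c(A,\Gc)$ for $m>n$. Both implications now follow by
descending induction on $A$. \qed

\section{Perverse sheaves and matrix diagrams}\label{sec:perv}

From now on $V=\RR^n$, and $0=\{0\}$ is a face.

\vskip .3cm

\noindent{\bf A. The two stratifications.} The {\em cells} $B+iA$, for $A,B\in\Cc$,
are the faces of the real arrangement in $\CC^n=V+iV$ formed by all $H+iV$ and $V+iH$.
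So \S\ref{sec:gen} applies to them, and the star of $B+iA$ is $U_B+iU_A$. Let $\Dc$ be
the category of complexes on $\CC^n$ smooth along the cells.

The {\em complex strata} are the connected sets
\[
L_\CC^\circ=L_\CC\setminus\bigcup_{H\not\supset L}H_\CC ,
\]
where $L$ is a flat. The cell $B+iA$ lies in the stratum with $L=\LL(A,B)$. Let
$\Dc_\CC\subset\Dc$ be the category of complexes smooth along the complex strata. Our
last external input is the following \cite[\S 2.1]{BBD}. We normalize degrees as in
\cite{KS1}, so that the constant sheaf is perverse.

\begin{itemize}
\item[(F3)] $\Perv(\CC^n,\Hc)$ is the heart of a t-structure on $\Dc_\CC$. Its part
${}^p\Dc_\CC^{\leq 0}$ consists of the complexes whose stalks on each $L_\CC^\circ$ lie
in degrees $\leq\cod L$.
\end{itemize}

\vskip .1cm

\noindent{\bf B. Compact supports in the imaginary directions.} Let
$\pi_B:U_B+iV\to V$ be the imaginary part. For $\Fc\in\Dc$ put
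\[
\Fc_B=\pi_{B*}\bigl(\Fc|_{U_B+iV}\bigr),\quad\text{so that}\quad
R\Gamma(W,\Fc_B)=R\Gamma(U_B+iW,\Fc)
\]
for open $W\subset V$. There are restriction morphisms $\Fc_B\to\Fc_{B'}$ for
$B\leq B'$. For $b\in B$, restriction also gives a morphism
\begin{equation}\label{eq:slice}
\Fc_B\lra\Fc|_{b+iV}
\end{equation}
of complexes on $V\simeq b+iV$, and it is an isomorphism. Indeed, we may take
$\Fc=\kk_{\ol{B'}+i\ol{A'}}$. By (F1), the cohomology of either side over a convex open
set $W$ is then the space $\kk$ of constants if $B\leq B'$ and $W$ meets $\ol{A'}$, and
is zero otherwise. In particular, $\Fc_B\in D(V,\Hc)$.

Let $\Pi=\Cc^{\on{op}}\times\Cc$. Thus $(A,B)\preceq(A',B')$ means that $A\geq A'$ and
$B\leq B'$. A {\em representation} $M$ of $\Pi$ is a functor from $\Pi$ to vector
spaces; we call the maps $M_p\to M_q$, $p\preceq q$, its {\em structure maps}. Let
$D(\Pi)$ be the full subcategory of the derived category of representations formed by
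the complexes with finite-dimensional total cohomology. Put
\begin{equation}\label{eq:M}
\bM_{A,B}(\Fc)=R\Gamma_c(U_A,\Fc_B)[n]\ \simeq\ R\Gamma_c(b+iU_A,\Fc)[n].
\end{equation}
To be precise, we choose an injective resolution $\Ic$ of $\Fc$ and apply the underived
functors $\Gamma_c(U_A,-)$ and $\pi_{B*}$ to the terms of $\Ic|_{U_B+iV}$. Extension by
zero in $A$ and restriction in $B$ then commute strictly. So we get a complex of
representations of $\Pi$, and a triangulated functor $\bM:\Dc\to D(\Pi)$.

\begin{prop}\label{prop:derived}
The functor $\bM:\Dc\to D(\Pi)$ is an equivalence.
\end{prop}

\pf For $p=(A,B)$ put
\[
\Pc_p=\kk_{U_B+iA}[-\cod A],\qquad \Jc_p=\kk_{\ol B+i\ol A}[-\cod A].
\]
The $\Jc_p$ generate $\Dc$. So do the $\Pc_p$, since we obtain the $\kk_{B+iA}$ from
them by descending induction on $B$.

By \eqref{eq:slice}, the complex $(\kk_{U_B+iA})_{B'}$ is $\kk_A$ for $B'\geq B$,
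compatibly with restrictions, and is zero for other $B'$. Hence $\bM_q(\Pc_p)$ is the
line $\OR(A)$ in degree $0$ for $q\succeq p$, and is zero for other $q$. The structure
maps between these lines are identities. In other words, $\bM(\Pc_p)$ is the projective
representation freely generated by $\OR(A)$ at $p$, and
\begin{equation}\label{eq:proj}
\Hom(\bM(\Pc_p),M)=\Hom_\kk(\OR(A),H^0M_p),\qquad M\in D(\Pi).
\end{equation}

We claim that for all $p=(A,B)$, $q=(A',B')$ and $m$ the map
\[
\Hom(\Pc_p,\Jc_q[m])\lra\Hom(\bM(\Pc_p),\bM(\Jc_q)[m])\simeq H^m\bM_p(\Jc_q)
\]
is bijective. Up to shift, $\Jc_q$ is the direct image of the constant sheaf on the
cell $B'+iA'$. By adjunction, the source is therefore one-dimensional if
\[
A'=A,\qquad B'\geq B,\qquad m=0,
\]
and zero otherwise. The same holds for the target by \eqref{eq:M}. Indeed,
$\Jc_q|_{b+iV}$ vanishes unless $B'\geq B$, and $R\Gamma_c(U_A,\kk_{\ol{A'}})$ is dual
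to the stalk of $\kk_{A'}[\dim A']$ on $A$, by \eqref{eq:dual} and
Lemma~\ref{lem:stalk}(a). In the nonzero case, take the morphism $\Pc_p\to\Jc_q$ which
is the identity on $(U_B\cap\ol{B'})+iA$. It is an isomorphism over $b+iU_A$, so
$\bM_p$ takes it to an isomorphism of lines. This proves the claim.

Since both families generate $\Dc$, the five lemma shows that $\bM$ is fully faithful.
Its essential image is then a triangulated subcategory containing all the projectives
$\bM(\Pc_p)$. By descending induction on $p$ it contains the simple representations,
and these generate $D(\Pi)$. \qed

\vskip .3cm

\noindent{\bf C. Smoothness and perversity.} The following notion comes from
\cite{KS2}.

\begin{Defi}\label{def:matrix}
A {\em matrix diagram} is a finite-dimensional representation $M$ of $\Pi$ in which the
structure map $M_{A,B}\to M_{A',B'}$ is invertible whenever $\LL(A,B)=\LL(A',B')$ and
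either $A=A'$ or $B=B'$. We denote the category of matrix diagrams by $\Mc$.
\end{Defi}

\begin{prop}\label{prop:smooth}
A complex $\Fc\in\Dc$ lies in $\Dc_\CC$ if and only if every $H^m\bM(\Fc)$ is a matrix
diagram.
\end{prop}

\pf By Lemma~\ref{lem:stalk}(b), applied to the cells, $\Fc\in\Dc_\CC$ means that
\[
R\Gamma(U_A,\Fc_B)\lra R\Gamma(U_{A'},\Fc_{B'})
\]
is an isomorphism whenever $A\leq A'$, $B\leq B'$ and $\LL(A,B)=\LL(A',B')$. The flat
$\LL(A,B')$ lies between these two, so it is enough to change one index at a time. By
\eqref{eq:same} and Lemma~\ref{lem:stalk}, the cases $B=B'$ and $A=A'$ amount to the
following two conditions.
\begin{itemize}
\item[($\alpha$)] For each $B$ we have $\Fc_B\in D(V,\Hc_B)$.
\item[($\beta$)] For each $B\leq B'$, the cone of $\Fc_B\to\Fc_{B'}$ vanishes outside
the union of the hyperplanes in $\Hc_B\setminus\Hc_{B'}$.
\end{itemize}
Now apply Lemma~\ref{lem:tests}(a) to ($\alpha$) and Lemma~\ref{lem:tests}(b) to
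($\beta$). Using \eqref{eq:same} again, we get the cases $B=B'$ and $A=A'$ of
Definition~\ref{def:matrix} for all the $H^m\bM(\Fc)$. \qed

\begin{thm}\label{thm:matrix}
A complex $\Fc\in\Dc_\CC$ is perverse if and only if $H^m\bM(\Fc)=0$ for $m\neq 0$. The
functor $H^0\bM:\Perv(\CC^n,\Hc)\to\Mc$ is an equivalence.
\end{thm}

\pf By Propositions~\ref{prop:derived} and~\ref{prop:smooth}, $\bM$ identifies
$\Dc_\CC$ with the category of objects of $D(\Pi)$ whose cohomology lies in $\Mc$. This
category is stable under truncation. So $\Dc_\CC$ acquires a second t-structure, with
heart $\Mc$, and we must show that it is the perverse one. In any t-structure
$D^{\geq 1}$ is the right orthogonal of $D^{\leq 0}$, so we need only compare the parts
$D^{\leq 0}$.

By Lemma~\ref{lem:tests}(c) and \eqref{eq:slice}, $\bM(\Fc)$ lies in degrees $\leq 0$
if and only if the stalks of $\Fc$ on each cell $B+iA$ lie in degrees $\leq\cod A$. The
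condition for ${}^p\Dc_\CC^{\leq 0}$ is the same with the bound $\cod\LL(A,B)$. The
second condition implies the first, since $A\subset\LL(A,B)$. Conversely, a stratum
$L_\CC^\circ$ contains a cell $0+iA$ with $A$ open in $L$, and on this cell the two
bounds agree. As $\Fc$ is smooth along the connected set $L^\circ_\CC$, the bound
$\cod L$ then holds on all of it. \qed

\section{Algebraic relations and ranks}\label{sec:alg}

This section uses only linear algebra and \S\ref{sec:gen}A.

\vskip .3cm

\noindent{\bf A. The images of the transition maps.} Let $Q$ be a {\em monotone}
double representation, that is, one satisfying (Mon). Its maps $\gamma$ are surjective
and its maps $\delta$ are injective. For $A\leq B$ we have $\phi_{AB}=\gamma_{AB}$ and
$\phi_{BA}=\delta_{BA}$. The definition of $\phi$ also gives
\begin{equation}\label{eq:phi}
\phi_{AB}=\phi_{A'B}\,\delta_{AA'}\quad (A'\leq A),\qquad
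\phi_{AB'}=\gamma_{BB'}\,\phi_{AB}\quad (B\leq B').
\end{equation}
So the spaces
\[
\bN(Q)_{A,B}=\im(\phi_{AB})\subset E_B
\]
form a representation $\bN(Q)$ of $\Pi$. The structure maps in the first index are
inclusions. Those in the second index are the surjections induced by the $\gamma_{BB'}$.

In the other direction, let $M$ be a matrix diagram. The structure map
$\theta_A:M_{A,0}\to M_{0,A}$ is invertible, being the composite of the isomorphisms
$M_{A,0}\to M_{A,A}\to M_{0,A}$. Define a double representation $\bQ(M)$ as follows.
Put $E_A=M_{0,A}$. For $A\leq B$, let $\gamma_{AB}$ be the structure map
$M_{0,A}\to M_{0,B}$, and let $\delta_{BA}$ be the structure map $M_{B,0}\to M_{A,0}$
transported by $\theta_B$ and $\theta_A$. Then $\gamma_{AB}\delta_{BA}\theta_B$ is the
structure map $M_{B,0}\to M_{0,B}$, which is $\theta_B$. So $\bQ(M)$ is monotone. In
the same way, for any $A,B$, the map $\phi_{AB}\theta_A$ is the structure map
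$M_{A,0}\to M_{0,B}$.

\begin{prop}\label{prop:image}
The functors $\bQ$ and $\bN$ are mutually inverse equivalences between $\Mc$ and the
category of monotone $Q$ such that $\bN(Q)\in\Mc$.
\end{prop}

\pf Let $M\in\Mc$. By \eqref{eq:tits}, all four structure maps in
\[
M_{A\circ B,\,0}\lra M_{A\circ B,\,B}\lra M_{A,B}\lra M_{A,\,B\circ A}\lra
M_{0,\,B\circ A}
\]
are invertible, since all five pairs of indices have the flat $\LL(A,B)$. The composite
of the first two factors through $M_{A,0}$, and that of the last two factors through
$M_{0,B}$. Hence $M_{A,0}\to M_{A,B}$ is surjective and $M_{A,B}\to M_{0,B}$ is
injective. The latter map thus identifies $M_{A,B}$ with $\im(\phi_{AB})$. These
identifications commute with the structure maps and are natural in $M$, so
$\bN\bQ(M)\simeq M$.

Now let $Q$ be monotone with $\bN(Q)\in\Mc$. The spaces $\bN(Q)_{0,A}$ are the $E_A$,
with the maps $\gamma$ between them. The spaces $\bN(Q)_{A,0}$ are the
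$\im(\delta_{A0})\subset E_0$, and $\theta_A^{-1}=\delta_{A0}$. So the inclusion
$\im(\delta_{B0})\subset\im(\delta_{A0})$ is transported to
$\gamma_{0A}\delta_{B0}=\delta_{BA}$. Thus $\bQ\bN(Q)=Q$. \qed

\vskip .3cm

\noindent{\bf B. The rank criterion.}

\begin{prop}\label{prop:rank}
For a monotone $Q$ the following are equivalent:
\begin{itemize}
\item[(i)] $Q$ satisfies (Tran) and (Inv).
\item[(ii)] The rank of $\phi_{AB}$ depends only on the flat $\LL(A,B)$.
\item[(iii)] $\bN(Q)$ is a matrix diagram.
\end{itemize}
\end{prop}

\pf (i)$\Rightarrow$(ii). Let $C$ and $D$ span the same flat $L$. A generic segment
from $C$ to $D$ meets no face of codimension $\geq 2$ in $L$. So (Tran) writes
$\phi_{CD}$ as a composite of maps of the kind occurring in (Inv). Hence $\phi_{CD}$ is
invertible, and $\dim E_C$ depends only on $L$.

For arbitrary $A$ and $B$, a segment from $A$ to $B$ meets $A$, $A\circ B$, $B\circ A$,
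$B$ in this order, with repetitions allowed. By (Tran),
\[
\phi_{AB}=\delta_{B\circ A,\,B}\ \phi_{A\circ B,\,B\circ A}\ \gamma_{A,\,A\circ B}.
\]
This is a surjection followed by an isomorphism and an injection. Its rank is
$\dim E_{A\circ B}$, which depends only on $\LL(A\circ B)=\LL(A,B)$.

\vskip .2cm

(ii)$\Rightarrow$(iii). An injection or a surjection between spaces of the same finite
dimension is invertible.

\vskip .2cm

(iii)$\Rightarrow$(i). If $\LL(A)=\LL(B)$, then $\phi_{AB}$ is the composite of the
isomorphisms
\[
E_A\buildrel\delta_{A0}\over\lra\bN(Q)_{A,0}\lra\bN(Q)_{A,B}\lra\bN(Q)_{0,B}=E_B .
\]
This gives (Inv). Next we show that
\begin{equation}\label{eq:ker}
\Ker(\phi_{AB})=\Ker(\phi_{AB'})\quad\text{if $B$ and $B'$ lie in one face of $\Hc_A$.}
\end{equation}
That face is convex, so by following a segment in it we reduce to the case $B\leq B'$.
Then $\gamma_{BB'}$ is injective on $\im(\phi_{AB})$ by \eqref{eq:same} and (iii), and
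\eqref{eq:ker} follows from \eqref{eq:phi}.

To prove (Tran), let $a\in A$, $b\in B$, $c\in C$ with $b\in[a,c]$. We use induction on
the number of faces met by $[a,b]$. If $A=B$, there is nothing to prove. Otherwise let
$A'$ be the face which follows $A$ on $[a,b]$. We claim that
\begin{equation}\label{eq:step}
\phi_{AD}=\phi_{A'D}\,\phi_{AA'}\qquad\text{for $D=B$ and for $D=C$.}
\end{equation}
If $A'<A$, this is \eqref{eq:phi}. Suppose that $A'>A$. For $H\in\Hc_A$ the function
$f_H$ vanishes at $a$, so it has constant sign on $(a,c]$. Thus $A'$ and $D$ lie in one
face of $\Hc_A$, and \eqref{eq:ker} gives $\Ker(\phi_{AD})=\Ker(\gamma_{AA'})$. By
(Mon), this kernel contains the image of $\Id-\delta_{A'A}\gamma_{AA'}$. Hence
\[
\phi_{AD}=\phi_{AD}\,\delta_{A'A}\,\gamma_{AA'}=\phi_{A'D}\,\phi_{AA'},
\]
as claimed. The inductive hypothesis applies to $(A',B,C)$, and with \eqref{eq:step} it
gives
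\[
\phi_{AC}=\phi_{A'C}\,\phi_{AA'}=\phi_{BC}\,\phi_{A'B}\,\phi_{AA'}
=\phi_{BC}\,\phi_{AB}.
\]
This proves (Tran). \qed

\section{Equivalence of categories}\label{sec:main}

\noindent{\bf A. The main result.}

\begin{thm}[Kapranov--Schechtman]\label{thm:main}
The functor $\Qc$ is an equivalence from $\Perv(\CC^n,\Hc)$ to $\Ac$.
\end{thm}

Theorem~\ref{thm:matrix} and Propositions~\ref{prop:image} and~\ref{prop:rank} already
provide equivalences
\begin{equation}\label{eq:composite}
\Perv(\CC^n,\Hc)\ \buildrel H^0\bM\over\lra\ \Mc\ \buildrel\bQ\over\lra\ \Ac .
\end{equation}
It remains to recall the definition of $\Qc$ and to recognize it as their composite.

\vskip .3cm

\noindent{\bf B. The functor $\Qc$.} Write $H^m_Z(\Fc)=\Hom(\kk_Z,\Fc[m])$ for
cohomology with supports in a locally closed set $Z$. For $\Fc\in\Dc$ and $p=(A,B)$ put
\[
T_{A,B}(\Fc)=H^{\cod A}_{U_B+iA}(\Fc)\otimes\OR(A)=\Hom(\Pc_p,\Fc)\otimes\OR(A).
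\]
By duality, local cohomology with supports in a locally closed union of cells preserves
$\Dc$. So, by Lemma~\ref{lem:stalk}(a), $T_{A,B}(\Fc)$ is the stalk on $B+iA$ of
$\underline H^{\cod A}_{V+iA}(\Fc)\otimes\OR(A)$. The construction of
\cite[\S\S 3C, 4A]{KS1} uses three kinds of maps between these spaces. Each is defined
for all $\Fc\in\Dc$ and is natural in $\Fc$.

\begin{itemize}
\item[(1)] {\em Restriction} $T_{A,B}\to T_{A,B'}$, for $B\leq B'$.

\item[(2)] {\em The Cousin differential} $T_{A,0}\to T_{A',0}$, for $A'<A$ with
$\dim A'=\dim A-1$. It is the coboundary map for the closed subset $V+iA'$ of
$V+i(A\cup A')$, tensored with the incidence isomorphism $\OR(A)\simeq\OR(A')$.

\item[(3)] {\em Poincar\'e duality} $T_{A,A}\to T_{0,A}$ along $L=\LL(A)$. Put
$\Gc=j_L^!\Fc_A$. Then
\[
\begin{aligned}
T_{A,A}(\Fc)&=H^{\cod A}(A,\Gc)\otimes\OR(A)=H^n_c(A,\Gc),\\
T_{0,A}(\Fc)&=H^n_{\{0\}}(\Gc)=H^n_c(L,\Gc),
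\end{aligned}
\]
the last equality being dual to Lemma~\ref{lem:stalk}(a) for $\DD\Gc$ at $0\in L$. The
map is extension by zero from $A$ to $L$. For $\Fc\in\Dc_\CC$ the complex $\Gc$ is
smooth along $L$ by ($\alpha$), and this is the Poincar\'e duality isomorphism used in
\cite{KS1}.
\end{itemize}

Signs are normalized in the usual way on the constant sheaf. For $\Fc=\kk$ each
$T_{A,B}$ is $\OR(V/\LL(A))\otimes\OR(A)=\OR(V)$, and the three maps are identities.
For (2), this says that the Cousin complex of $\kk$ is the cellular chain complex of
$V$ with coefficients in $\OR(V)$.

For perverse $\Fc$, the double representation $\Qc(\Fc)$ has $E_A=T_{0,A}(\Fc)$. Its
maps $\gamma$ are the maps (1). Its maps $\delta$ are the composites of the maps (2),
transported to the $E_A$ along
\[
T_{A,0}\buildrel(1)\over\lra T_{A,A}\buildrel(3)\over\lra T_{0,A}.
\]
The next lemma shows, in particular, that this definition makes sense.

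\begin{lem}\label{lem:compare}
There are isomorphisms of functors $T_p\simeq H^0\bM_p$ on $\Dc$, for $p\in\Pi$, which
take the maps (1), (2), (3) to structure maps.
\end{lem}

\pf Proposition~\ref{prop:derived} and \eqref{eq:proj} give isomorphisms
$T_p\simeq H^0\bM_p$. The representation $\bM(\kk)$ is constant, with value
$H^n_c(U_A,\kk)=\OR(V)$. We rescale each isomorphism so that for $\Fc=\kk$ it is the
identity of $\OR(V)$.

Let $p\preceq q$. By the Yoneda lemma, the natural transformations $T_p\to T_q$ form a
space isomorphic to $H^0\bM_q(\Pc_p)$, which is a line. So each of the maps (1), (2),
(3) is a scalar multiple of the corresponding structure map. Taking $\Fc=\kk$ shows
that the scalar is $1$. \qed

\vskip .2cm

\noindent{\sl Proof of Theorem~\ref{thm:main}:} Let $\Fc$ be perverse and
$M=H^0\bM(\Fc)$. Lemma~\ref{lem:compare} identifies the composite
$T_{A,0}\to T_{A,A}\to T_{0,A}$ with the isomorphism $\theta_A$ of \S\ref{sec:alg}A. It
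therefore turns the definition of $\Qc(\Fc)$ into that of $\bQ(M)$, naturally in $\Fc$.
So $\Qc$ is isomorphic to the equivalence \eqref{eq:composite}. \qed

\section{Examples and complements}

\noindent{\bf A. The case of dimension 1.} For $n=1$ there are three faces $-$, $0$,
$+$, and $\LL(A,B)=\RR$ unless $A=B=0$. The rank criterion asks that the eight maps
$\phi_{AB}$ other than $\phi_{00}$ have the same rank:
\[
\dim E_+=\dim E_-=\on{rk}\phi_{+-}=\on{rk}\phi_{-+}.
\]
This is the invertibility of the two half-monodromies $\phi_{+-}$ and $\phi_{-+}$, as
in \cite[\S 9A]{KS1}.

\vskip .3cm

\noindent{\bf B. Perverse sheaves as configurations of subspaces.} A monotone double
representation is determined by the space $E_0$ and the idempotents
$\delta_{A0}\gamma_{0A}$, a point of view developed by Weissman \cite{We} and Bapat
\cite{Ba}. Proposition~\ref{prop:rank} expresses the remaining relations through the
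relative position of the images and kernels of these idempotents.

\begin{cor}
The category $\Perv(\CC^n,\Hc)$ is equivalent to the category of finite-dimensional
vector spaces $E$ with decompositions $E=I_A\oplus K_A$, $A\in\Cc$, such that:
\begin{itemize}
\item[(a)] $I_0=E$, and $I_A\supset I_B$, $K_A\subset K_B$ for $A\leq B$;
\item[(b)] $\dim I_A-\dim(I_A\cap K_B)$ depends only on $\LL(A,B)$.
\end{itemize}
Morphisms are linear maps preserving all the $I_A$ and $K_A$.
\end{cor}

\pf To a monotone $Q$ we assign $E=E_0$, $I_A=\im(\delta_{A0})$ and
$K_A=\Ker(\gamma_{0A})$. Conversely, given decompositions satisfying (a), we put
$E_A=I_A\simeq E/K_A$ and take the inclusions for $\delta$ and the projections for
$\gamma$. These constructions are mutually inverse. The map $\phi_{AB}$ becomes
$I_A\to E/K_B$, so (b) is condition (ii) of Proposition~\ref{prop:rank}. It remains to
apply Theorem~\ref{thm:main}. \qed

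\end{document}
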